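\documentclass[10pt,aps,twocolumn,prc,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Certifying the Proton-Omega Dibaryon with a Lower Bound\\
on the Momentum Correlation in Heavy Ion Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A dip in the proton-Omega ($p\Omega$) correlation function $C(Q)$ can be
caused by a bound state, by repulsion or by absorption. It is proved, within
the Koonin-Pratt description with finite-range S-wave forces, that $C(Q)$
cannot fall below an explicit function $C_{\rm min}(Q)$ unless the spin-2
channel has a state bound by more than a prescribed energy. The Coulomb force
is included exactly, the spin-1 interaction is arbitrary, and neither a
potential shape nor the effective range expansion is used. The bound is
optimal when only the range of the forces is specified. For a source size of
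5~fm, lattice QCD scattering parameters with the usual spin-1 absorber lead to
a correlation below the bound near threshold, where the small-to-large ratio
$C_{\rm SL}$ cannot tell them from a repulsive core.
\end{abstract}
\maketitle

\textit{Introduction.\textemdash}
The spin-2 nucleon-Omega ($N\Omega$) system has long been a candidate for a
multi-strange dibaryon \cite{Goldman}. Lattice QCD finds attraction at all
distances in this channel \cite{Etminan,Iritani}, and the calculation at the
physical point gives a $p\Omega$ binding energy of about 1.25~MeV
\cite{Zhang,Lazauskas}.

To search for this state, Morita, Ohnishi, Etminan and Hatsuda \cite{MOEH}
introduced the ratio $C_{\rm SL}(Q)$ of the $p\Omega$ correlation functions
for small and large sources, in which most of the Coulomb enhancement cancels.
They evaluated it for a family of spin-2 potentials and one model of spin-1
absorption. The calculation was updated in Ref.~\cite{Morita20}, and the
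correlation has been measured by STAR \cite{STAR19,STAR26} and ALICE
\cite{ALICE}. The latest STAR analysis finds evidence for a shallow bound
state from a Lednick\'y-Lyuboshitz fit \cite{LL}, with the spin-1 force set
either to zero or equal to the spin-2 force \cite{STAR26}.

These inferences depend on the interaction model. A dip and its source-size
dependence are known as qualitative signs of binding \cite{Morita20,Liu23},
but repulsion and absorption also produce dips, and the spin-1 channel is
unknown. Phase-equivalent potentials can moreover give different correlations
\cite{Epelbaum}, for which a calibration on reference pairs has been proposed
\cite{Liu26}. An exact sum rule does relate $C(Q)$ to bound states \cite{Maj},
but it requires all momenta.

In this paper, we determine how deep the dip can be if there is no dibaryon.
We prove a lower bound on $C(Q)$ at each momentum, so that a single value
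below it implies binding and gives a lower limit on the binding energy. The
argument is related to the causality bounds \cite{Wigner,Konig}, which use the
positivity of the probability inside the interaction range. That probability
is also the origin of the known effective range correction to $C(Q)$
\cite{LL,Lednicky}. The additional step here is to bound it from below by the
variational principle and then to minimize $C(Q)$ over all interactions. To
our knowledge, no such bound has been given before.

\textit{$N\Omega$ interaction.\textemdash}
As in Ref.~\cite{MOEH}, the strong force acts in the S-wave channels with spin
$J=1,2$. The reduced mass is $\mu=601$~MeV and the Bohr radius is
$a_{\rm B}=45$~fm. The radial wave functions vanish at $r=0$ and obey
\begin{equation}
\begin{split}
 &(h_J-i\Gamma_J)u_J=Q^2u_J,\\
 &h_J=-\frac{d^2}{dr^2}-\frac{2}{a_{\rm B}r}+U_J .
\end{split}
\label{eq:sch}
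\end{equation}
Here $U_J$ and $\Gamma_J\ge0$ are bounded Hermitian operators of any strength,
which may be nonlocal. Hard cores are included as limits. The operator
$\Gamma_J$ describes absorption into $\Lambda\Xi$ and $\Sigma\Xi$, and $U_2$
is energy independent. We first assume a finite range:

(i) $U_J$ and $\Gamma_J$ act only within $r<c$.

\noindent
With the regular and irregular Coulomb functions $F$ and $G$ \cite{NIST}, we
then have
\begin{equation}
 u_J=\frac{1+S_J}{2}\,F+\frac{S_J-1}{2i}\,G\qquad(r\ge c).
\label{eq:ext}
\end{equation}
The flux at $r=c$ is
${\rm Im}(u_J^*u_J')=Q(|S_J|^2-1)/4=-\langle u_J|\Gamma_J|u_J\rangle$,
so that $|S_J|\le1$. Nothing more is assumed for spin 1. For spin 2 we allow
further information to be used:

(ii) $|S_2|\ge\sigma$, and there is a radius $b\le c$ such that
$\Gamma_2\phi=0$ and $\langle\phi|U_2|\phi\rangle\le0$ for every $\phi$ which
vanishes at $r<b$.

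\noindent
Thus the spin-2 force is arbitrary for $r<b$ and attractive, with any shape,
for $b<r<c$. Condition (ii) is empty if $\sigma=0$ and $b=c$. The elastic
treatment of Refs.~\cite{MOEH,Morita20} corresponds to $\Gamma_2=0$ and
$\sigma=1$. The hypothesis to be tested is

(iii) $h_2\ge-\kappa^2$, for a chosen $\kappa>1/a_{\rm B}$.

\noindent
It says that no spin-2 state is bound by more than $\kappa^2/2\mu$. The
restriction on $\kappa$ puts this energy above the 16~keV binding of the
purely Coulombic $p\Omega$ atom. If $\Gamma_2\neq0$, the hypothesis refers to
the Hermitian part of the optical Hamiltonian.

\textit{$N\Omega$ correlation function.\textemdash}
Let $\rho(\boldsymbol r)$ be the normalized, continuous distribution of the
pair separation at emission. Averaging the Koonin-Pratt formula \cite{KP} over
the direction of $\boldsymbol Q$ removes the interference between partial
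waves and gives\footnote{The wave function in the Koonin-Pratt formula is the
complex conjugate of $u_J$. Without time-reversal symmetry the potential is
also transposed, which does not affect (i)--(iii).}
\begin{equation}
 C(Q)=C_{\ell\ge1}+\int_0^\infty\! dr\,s(r)
 \left[\frac58|u_2|^2+\frac38|u_1|^2\right],
\label{eq:C}
\end{equation}
where $s(r)=Q^{-2}\int d\Omega\,\rho(\boldsymbol r)$. The higher partial waves
contribute the known amount $C_{\ell\ge1}=C^{\rm Coul}-\int_0^\infty sF^2dr$,
with $C^{\rm Coul}$ the pure Coulomb correlation. Pairs emitted as
$\Lambda\Xi$ or $\Sigma\Xi$ and converted to $p\Omega$ add a non-negative term
to Eq.~\eqref{eq:C} \cite{Haidenbauer}, so they cannot invalidate a lower
bound.

The region $r>c$ enters only through the real symmetric matrix
\begin{equation}
 M_{XY}=\int_c^\infty dr\,s(r)X(r)Y(r),\quad X,Y\in\{F,G\}.
\label{eq:M}
\end{equation}
For any real symmetric $T$, let $T[S]$ denote its quadratic form on the
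coefficient vector $((1+S)/2,(S-1)/2i)$ of Eq.~\eqref{eq:ext}. Expanding, we
find
\begin{equation}
\begin{split}
 &T[S]=\tfrac14\left[A(1+|S|^2)-2\,{\rm Re}(SZ)\right],\\
 &A={\rm tr}\,T,\qquad Z=T_{GG}-T_{FF}+2iT_{FG}.
\end{split}
\label{eq:form}
\end{equation}
Its minimum over $\sigma\le|S|\le1$ is
\begin{equation}
 m_\sigma(T)=\min_{\sigma\le x\le1}\tfrac14\left[A(1+x^2)-2x|Z|\right].
\label{eq:m}
\end{equation}
In particular, $m_1(T)=(A-|Z|)/2$ is the smaller eigenvalue of $T$. For
positive definite $T$, the minimum with $\sigma=0$ lies at $x=|Z|/A$ and is
$m_0(T)=\det T/{\rm tr}\,T$.

Dropping the region $r<c$ now bounds the unknown spin-1 channel,
\begin{equation}
 \int_0^\infty s|u_1|^2dr\ \ge\ M[S_1]\ \ge\ m_0(M).
\label{eq:spin1}
\end{equation}
This improves on the minimum used in Ref.~\cite{Morita20}, where $u_1$ was set
to zero everywhere.

\textit{Lower bound without a dibaryon.\textemdash}
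We turn to spin 2 and omit the index $J$. The contribution from $r>c$ is small
when $u$ has a node in the bulk of the source. We show that without a bound
state such a node requires a large interior probability
$I=\int_0^c|u|^2dr$, which raises $C(Q)$ again.

The decaying Coulomb solution at energy $-\kappa^2$ is the Whittaker function
$\chi(r)=W_{\nu,1/2}(2\kappa r)$ with $\nu=1/(\kappa a_{\rm B})$. It is
positive because $\nu<1$ \cite{NIST}. Put $L_\kappa=\chi'(c)/\chi(c)$ and
$k^2=Q^2+\kappa^2$. Integration by parts gives, for any trial function $\psi$,
\begin{equation}
\begin{split}
 \langle\psi|h+\kappa^2|\psi\rangle
 &=q[\psi]+\int_c^\infty\chi^2\,|(\psi/\chi)'|^2dr,\\
 q[\psi]&=a(\psi,\psi)-L_\kappa|\psi(c)|^2,
\end{split}
\label{eq:split}
\end{equation}
where
\begin{equation*}
 a(v,w)=\int_0^c\!\Big[v'^*w'+\Big(\kappa^2-\frac{2}{a_{\rm B}r}\Big)v^*w\Big]dr
 +\langle v|U|w\rangle .
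\end{equation*}
Any interior function can be continued by a multiple of $\chi$. Therefore
(iii) is equivalent to $q[\psi]\ge0$ for all $\psi$ on $[0,c]$ with
$\psi(0)=0$.

From here on, brackets are taken on $[0,c]$, and $u_c=u(c)$, $u_c'=u'(c)$.
Equation \eqref{eq:sch} implies
\begin{equation}
 a(v,u)=k^2\langle v|u\rangle+v^*(c)\,u_c'+i\langle v|\Gamma|u\rangle .
\label{eq:weak}
\end{equation}
Let $d=c-b>0$, and let $\phi=(r-b)/d$ for $b<r<c$ and $\phi=0$ for $r<b$.
Since $a(u,u)$ is real, Eq.~\eqref{eq:weak} and condition (ii) give
\begin{equation}
\begin{split}
 a(u,u)&=k^2I+{\rm Re}(u_c^*u_c'),\\
 a(\phi,u)&=k^2\langle\phi|u\rangle+u_c',\\
 a(\phi,\phi)&\le 1/d+\kappa^2d/3 .
\end{split}
\label{eq:three}
\end{equation}
We take $\psi=u+p\phi$ with complex $p$. For any $\epsilon>0$, the Schwarz
inequality gives
$2|p\langle\phi|u\rangle|\le\epsilon I+|p|^2d/(3\epsilon)$. With
\begin{equation}
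 y=u_c'-L_\kappa u_c,\qquad
 L_b=\frac1d+\Big(\kappa^2+\frac{k^2}{\epsilon}\Big)\frac d3,
\end{equation}
the condition $q[\psi]\ge0$ then implies
\begin{equation*}
 (1+\epsilon)k^2I\ge-{\rm Re}(u_c^*y)-2\,{\rm Re}(p^*y)-(L_b-L_\kappa)|p|^2 .
\end{equation*}
We choose $\epsilon$ such that $L_b>L_\kappa$, which is always possible, and
set $p=-y/(L_b-L_\kappa)$. The result is
\begin{equation}
 I\ge\frac{{\rm Re}\left[(u_c'-L_\kappa u_c)^*(u_c'-L_bu_c)\right]}
 {(1+\epsilon)k^2(L_b-L_\kappa)}=D[S].
\label{eq:I}
\end{equation}
By Eq.~\eqref{eq:ext}, the matrix $D$ contains only Coulomb functions at $r=c$:
\begin{equation}
 D_{XY}=\frac{(X'-L_\kappa X)(Y'-L_bY)+(X\leftrightarrow Y)}
 {2(1+\epsilon)k^2(L_b-L_\kappa)} .
\label{eq:D}
\end{equation}
For $b=c$ we take $\psi=u$ instead. The first line of Eq.~\eqref{eq:three}
gives $q[u]=k^2(I-D[S])$, and hence again $I\ge D[S]$, now with
\begin{equation}
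 D_{XY}=\frac{2L_\kappa XY-(XY)'}{2k^2}\qquad(b=c).
\label{eq:D0}
\end{equation}

Let $s_0$ be the minimum of $s$ on $[0,c]$. For $0\le\lambda\le s_0$ we have
$\int_0^cs|u|^2dr\ge\lambda I\ge\lambda D[S]$. The full spin-2 integral is thus
at least $(M+\lambda D)[S]\ge m_\sigma(M+\lambda D)$. Together with
Eq.~\eqref{eq:spin1}, this proves the main result.
\emph{Every interaction satisfying (i)--(iii) obeys
$C(Q)\ge C_{\rm min}(Q)$ at every $Q>0$, where}
\begin{equation}
\begin{split}
 C_{\rm min}(Q)={}&C_{\ell\ge1}+\frac38\,m_0(M)\\
 &+\frac58\max_{0\le\lambda\le s_0}m_\sigma(M+\lambda D).
\end{split}
\label{eq:main}
\end{equation}
Given (i) and (ii), a value $C(Q)<C_{\rm min}(Q)$ at any one momentum
therefore implies that $h_2$ has a bound state with
$E_{\rm B}>\kappa^2/2\mu$. Any admissible $\lambda$ gives a valid bound, so the
maximization need not be exact. The inequality may also be averaged over a
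momentum bin with any positive weight.

\textit{Optimality of the bound.\textemdash}
We now show that for $b=c$ the infimum of Eq.~\eqref{eq:C} over all
interactions satisfying (i)--(iii) equals $C_{\rm min}(Q)$.

First, every $S$ with $|S|\le1$ and every $I>\max(0,D[S])$ can be realized
without violating (iii). Choose a smooth $u$ on $[0,c]$ which vanishes near the
origin, matches Eq.~\eqref{eq:ext} and its derivative at $c$, and has
$\langle u|u\rangle=I$. Define
\begin{equation}
\begin{split}
 \Gamma&=Q(1-|S|^2)/(4I),\qquad P=|u\rangle\langle u|/I,\\
 j&=u''+\left[Q^2+2/(a_{\rm B}r)+i\Gamma\right]u,\\
 U&=\frac{|j\rangle\langle u|+|u\rangle\langle j|-\langle u|j\rangle P}{I}
 +N(1-P)
\end{split}
\label{eq:construct}
\end{equation}
on $[0,c]$. The value of the constant $\Gamma$ makes $\langle u|j\rangle$ real.
Thus $U$ is Hermitian, $Uu=j$, and $u$ solves Eq.~\eqref{eq:sch} for every $N$.

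For this interaction $q[\psi]=q_0[\psi]+N\|(1-P)\psi\|^2$, where $q_0$ is the
form at $N=0$ and $q_0[u]=k^2(I-D[S])>0$. Suppose that normalized functions
$\psi_N$ with $q[\psi_N]<0$ existed for arbitrarily large $N$. The Coulomb and
boundary terms are controlled by the kinetic energy,
$q_0[\psi]\ge\frac12\|\psi'\|^2-{\rm const}\,\|\psi\|^2$. Hence $\|\psi_N'\|$
is bounded and $(1-P)\psi_N\to0$. A subsequence then converges uniformly, with
weakly convergent derivatives, to a nonzero multiple of $u$. Lower
semicontinuity of the kinetic energy gives $q_0[u]\le0$, a contradiction. So
(iii) holds for large $N$.

The matching at $c$ costs arbitrarily little norm, and the rest of $u$ can be
concentrated where $s$ is arbitrarily close to $s_0$. The spin-2 infimum is
therefore
\begin{equation}
 \min_{\sigma\le|S|\le1}\big\{M[S]+s_0\max(0,D[S])\big\}.
\label{eq:primal}
\end{equation}
For spin 1, where (iii) is not imposed, the same construction with $I\to0$
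saturates Eq.~\eqref{eq:spin1}.

It remains to identify Eq.~\eqref{eq:primal} with the maximum in
Eq.~\eqref{eq:main}. The braces equal
$\max_{0\le\lambda\le s_0}(M+\lambda D)[S]$. Replace $|S|^2$ in
Eq.~\eqref{eq:form} by a variable $n$, and let $(S,n)$ range over the compact
convex set $|S|^2\le n$, $\sigma^2\le n\le1$. The form is then affine in
$(S,n)$ and in $\lambda$ separately, so the minimax theorem \cite{Sion} allows
the minimum and the maximum to be exchanged. Enlarging the set changes neither
side. Indeed, at fixed $n$ there is a direction in the complex $S$ plane along
which $D$ is constant and $M$ does not increase, and it can be followed until
$|S|^2=n$. This completes the proof.

Neither proof uses the sign of $s$ at $r>c$. They thus apply also to any linear
combination of the correlation functions \eqref{eq:C} for different sources,
provided that the combined $s$ is non-negative on $[0,c]$. If it is negative
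somewhere on $[0,c]$, taking $I\to\infty$ shows that the infimum is $-\infty$.
For $b=c$, the combinations $\pm(C_{\rm small}-xC_{\rm large})$ therefore
determine the best upper and lower limits $x$ on $C_{\rm SL}(Q)$ in the absence
of a dibaryon.

\textit{Case with static source.\textemdash}
Let us apply the bound to the Gaussian source of Ref.~\cite{MOEH},
\begin{equation}
 s(r)=\frac{e^{-r^2/4R^2}}{2\sqrt\pi R^3Q^2}.
\end{equation}

We first switch off the Coulomb force and take $b=c$, $\sigma=1$ and
$\kappa\to0$. Since $m_\sigma$ is invariant under rotations of the basis, we
may use $\sin Q(r-c)$ and $\cos Q(r-c)$. The diagonal elements of $M$ are
$P_s=\int_c^\infty s\sin^2Q(r-c)\,dr$ and
$P_c=\int_c^\infty s\cos^2Q(r-c)\,dr$. Its off-diagonal element lies between 0
and $s(c)/2Q$ by the second mean value theorem, because $s$ decreases. The
matrix $D$ has zero diagonal and off-diagonal element $-1/2Q$. An admissible
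$\lambda$ thus makes $M+\lambda D$ diagonal, and the exact spin-2 minimum is
$\min(P_s,P_c)$. Without a bound state, no interaction of range $c$ depletes
this channel more than an impenetrable sphere with $u(c)=0$ or $u'(c)=0$.

We now restore the Coulomb force. With $\eta=-1/(Qa_{\rm B})$ and the Gamow
factor $A_c=2\pi\eta/(e^{2\pi\eta}-1)$, integrating the Coulomb wave at fixed
$x=r-z$ gives
\begin{equation*}
 \frac{C^{\rm Coul}}{A_c}=\int_0^\infty\!\frac{dx}{2\sqrt\pi R}\,
 e^{-x^2/16R^2}\,|{}_1F_1(-i\eta;1;iQx)|^2 .
\end{equation*}
For $Q\to0$, the hypergeometric function tends to $J_0(2\sqrt{x/a_{\rm B}})$,
and $(F,G)/(Q\sqrt{A_c})$ tends to $\sqrt{a_{\rm B}r/2}\,(J_1,-Y_1)$ with
argument $\sqrt{8r/a_{\rm B}}$.

Table~\ref{tbl:floor} lists the bound and its ingredients for $R=5$~fm,
$\sigma=1$ and $\kappa=3/a_{\rm B}$.\footnote{The numbers in this section are
hand evaluations of the stated formulas, using series and recursion for the
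Coulomb functions and elementary quadrature. Their last digit is approximate.
They illustrate the bound and play no role in its proof.}
A violation then implies $E_{\rm B}>0.14$~MeV, nine times the atomic value. The
first column uses the range of 2~fm adopted in Ref.~\cite{MOEH}, with no
assumption on the sign of the force. The other two allow an arbitrary spin-2
core of 1~fm, an arbitrary attractive tail up to 4~fm, and an arbitrary spin-1
force up to 4~fm. At that distance the physical-point potential has fallen to
about 0.04~MeV \cite{Lazauskas}, one tenth of the Coulomb energy.

\begin{table}[!tb]
\caption{The bound \eqref{eq:main} at the listed $\lambda$, for $R=5$~fm,
$\kappa=3/a_{\rm B}$, $\sigma=1$ and $\epsilon=1$. The entries from $M_{FF}$ to
$C^{\rm Coul}$ are in units of $A_c$.}
\begin{tabular}{l|rrr}\hline
$(b,c)$ [fm] & $(2,2)$ & $(1,4)$ & $(1,4)$\\
$Q$ [fm$^{-1}$] & $\to0$ & $\to0$ & $0.1$\\
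$L_\kappa$ [fm$^{-1}$] & $0.0010$ & $-0.0213$ & $-0.0213$\\
$\lambda/s(0)$ & $0.29$ & $0.60$ & $0.85$\\ \hline
$M_{FF}$ & $0.599$ & $0.566$ & $0.359$\\
$M_{FG}$ & $0.693$ & $0.594$ & $0.148$\\
$M_{GG}$ & $1.068$ & $0.757$ & $0.151$\\
$s(0)D_{FF}$ & $-0.885$ & $-0.267$ & $-0.086$\\
$s(0)D_{FG}$ & $-2.115$ & $-0.978$ & $-0.183$\\
$s(0)D_{GG}$ & $-1.317$ & $-0.486$ & $0.125$\\
$m_1(M+\lambda D)$ & $0.325$ & $0.405$ & $0.256$\\
$m_0(M)$ & $0.096$ & $0.057$ & $0.063$\\
$C_{\ell\ge1}$ & $0.018$ & $0.018$ & $0.283$\\
$C^{\rm Coul}$ & $0.622$ & $0.622$ & $0.679$\\ \hline
$C_{\rm min}/C^{\rm Coul}$ & $0.41$ & $0.47$ & $0.69$\\ \hline
\end{tabular}
\label{tbl:floor}
\end{table}

To see whether a realistic dibaryon would be detected, we estimate $C(Q)$ from
its Coulomb-modified scattering length $a_0$ and effective range $r_{\rm eff}$.
For an elastic channel with phase shift $\delta$, Bethe's relations
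\cite{Bethe,Konig} read
\begin{equation}
\begin{split}
 &A_cQ\cot\delta-\frac{2}{a_{\rm B}}g(\eta)
 =-\frac1{a_0}+\frac12r_{\rm eff}Q^2,\\
 &I=\int_0^c(F\cos\delta+G\sin\delta)^2dr-\frac{r_{\rm eff}\sin^2\delta}{2A_c},
\end{split}
\label{eq:bethe}
\end{equation}
where $g(\eta)={\rm Re}\,\Psi(1+i\eta)-\ln|\eta|$ and $\Psi$ is the digamma
function. They are exact at threshold and neglect the shape parameter at finite
$Q$. The contribution of the channel lies between $M[S]+s(c)I$ and
$M[S]+s(0)I$, and we use the upper value with $c=4$~fm.

We consider three sets of $(a_0,r_{\rm eff})$. Set A, $(3.4,1.3)$~fm, is the
lattice result near the physical point \cite{Morita20}. Set B, $(4.3,1.3)$~fm,
keeps the same effective range and has $a_0$ adjusted to the physical-point
binding energy. Set C, $(4.9,2.3)$~fm, is the central value of the
spin-averaged STAR fit \cite{STAR26}. In units of $A_c$, they contribute at
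most 0.165, 0.142 and 0.125 at threshold, and 0.166, 0.158 and 0.144 at
$Q=0.1$~fm$^{-1}\simeq20$~MeV. At the same two momenta, the spin-1 absorber of
Ref.~\cite{MOEH}, which is equivalent to a hard sphere of 2~fm, contributes
0.325 and 0.256. A channel without strong force contributes 0.605 and 0.396.

\begin{table}[!tb]
\caption{Upper estimates of $C/C^{\rm Coul}$ for $R=5$~fm. An asterisk marks a
value below the bound for $(b,c)=(1,4)$~fm.}
\begin{tabular}{cc|ll}\hline
Spin 2 & Spin 1 & $Q\to0$ & $Q=0.1$~fm$^{-1}$\\ \hline
A & absorber & $0.39^*$ & $0.71$\\
B & absorber & $0.37^*$ & $0.70$\\
A & A & $0.29^*$ & $0.66^*$\\
B & B & $0.26^*$ & $0.65^*$\\
C & C & $0.23^*$ & $0.63^*$\\
B & none & $0.54$ & $0.78$\\ \hline
\multicolumn{2}{c|}{$C_{\rm min}/C^{\rm Coul}$} & $0.47$ & $0.69$\\ \hline
\end{tabular}
\label{tbl:pred}
\end{table}

Table~\ref{tbl:pred} shows the totals. Both lattice sets violate the bound near
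threshold when combined with the absorber. With equal forces in the two
channels, the violation is still present at 20~MeV.

With no spin-1 force, Eq.~\eqref{eq:main} is not violated. One can then test
the hypothesis that neither channel binds. If spin 1 also satisfies (ii) and
(iii), with $\sigma=0$, the same proof replaces $m_0(M)$ by
$m_0(M+\lambda D)$. For $(b,c)=(1,4)$~fm, choosing $\lambda=0.5\,s(0)$ in this
term raises the threshold bound to 0.57, above the value 0.54 in the table.

Let us compare with the SL ratio for $R=2.5$ and 5~fm at $Q\to0$. The Coulomb
force alone gives $C_{\rm SL}=0.783/0.622=1.26$, so its cancellation is only
partial. Now fix the spin-1 absorber. A purely repulsive spin-2 hard core gives
$C_{\rm SL}=0.577/0.517=1.12$ at zero radius and $0.356/0.415=0.86$ at a radius
of 1~fm. By Eq.~\eqref{eq:bethe}, any elastic spin-2 force of range 2~fm with
the parameters of set A gives $C_{\rm SL}$ between 0.87 and 0.92. By continuity,
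some repulsive core has the same threshold ratio as the dibaryon. The bound
separates the two cases, since every such core has $C/C^{\rm Coul}\ge0.47$ at
$R=5$~fm, while the dibaryon gives 0.39.

\textit{Effects of source geometry and short-distance ambiguity.\textemdash}
The derivation of Eq.~\eqref{eq:main} does not use a Gaussian or spherical
source. Expansion and different emission times are covered as long as they are
described by a distribution $\rho(\boldsymbol r)$ in the pair rest frame which
does not depend on the direction of $\boldsymbol Q$. Since $C(Q)$ is an
integral of $\rho$ against a non-negative function, a pointwise lower estimate
of $s(r)$ is sufficient. For example, an unknown halo can be discarded if the
weight of the core is known. If $R$ is known only within an interval, one uses
the smallest $C_{\rm min}$ on that interval.

The bound is also unaffected by unitary transformations of the kind discussed
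in Ref.~\cite{Epelbaum}, provided that they are confined to $r<b$. Such a
transformation leaves $S_J$ and $I$ unchanged, and hence preserves
Eq.~\eqref{eq:I}. The only property of the interior source that we used is
that it is at least $s_0$ as an operator, and this is preserved too. The same
$C_{\rm min}$ therefore holds whether or not the source is transformed together
with the wave function.

Finally, the D-wave decay of the spin-2 channel \cite{Sekihara} is covered by
taking $\sigma<1$, if the absorption occurs within $r<b$. For $\sigma=0.9$, the
threshold value 0.47 in Table~\ref{tbl:floor} becomes 0.43.

\textit{Conclusion.\textemdash}
We have derived a lower bound on the $p\Omega$ correlation function in the
absence of a spin-2 dibaryon, and shown that it cannot be improved at a given
momentum when the forces are restricted only by their range and elasticity. It
replaces the comparison of $C_{\rm SL}(Q)$ with selected potentials by a single
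inequality, which includes the Coulomb force exactly and covers nonlocal
forces, arbitrary spin-1 absorption and feeding from the octet-octet channels.

The test has limitations. It relies on the Koonin-Pratt formula with
finite-range S-wave forces, on purity-corrected data, and on a source
determined independently. It is sufficient but not necessary for binding, and
the limit on $E_{\rm B}$ in our example is well below the lattice value. We
have not applied it to data. The estimates above indicate that the relevant
measurement is $C(Q)$ at $Q\lesssim20$~MeV in central collisions at RHIC and
LHC.

\end{document}
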